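\documentclass[a4paper,11pt]{amsart}
\allowdisplaybreaks
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\de}{\partial}
\newcommand{\nt}{\nabla^\top}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\title[A Heintze--Karcher inequality in $\HH^n$]{A Heintze--Karcher inequality in the Heisenberg groups with Pansu's spheres as extremals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C17, 49Q20, 53A10}
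\keywords{Sub-Riemannian perimeter, Heisenberg group, Heintze--Karcher inequality, Pansu sphere, Alexandrov's problem}

\begin{document}
\begin{abstract}
We prove a sharp, scale invariant Heintze--Karcher inequality for mean convex domains of class $C^2$ in the sub-Riemannian Heisenberg group $\HH^n$, for every $n\ge2$, with no assumption of symmetry, convexity or topology. It bounds the volume by the boundary integral of an explicit function of the horizontal mean curvature and of the angle function. Pansu's spheres give equality. They are the only extremals that are smooth off the characteristic set, under a condition on this set that is automatic for $n\ge4$ and is not needed when the mean curvature is constant.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about global constraints on the critical points of the sub-Riemannian perimeter. Infinitesimal conditions do not tell the whole story in the Heisenberg group: Golo \cite{Golo} showed that the first and the second contact variation do not distinguish area-minimizing graphs from the other ruled graphs. For closed hypersurfaces of Euclidean space, the classical global tool is the Heintze--Karcher inequality, and our goal is to find its counterpart in $\HH^n$.

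We first fix some notation; details are in Section~\ref{sec:prel}. Let $\Omega\subset\HH^n$ be a bounded open set with $C^2$ boundary $\Sigma$. Its outer normal has a horizontal part $N_H$ and a vertical component $N_T$. The perimeter measure is $\dd\sigma=|N_H|\dd A$, and the \emph{characteristic set} is $\Sigma_0=\{N_H=0\}$. On $\Sigma^*=\Sigma\setminus\Sigma_0$ one has the \emph{angle function} $\alpha=N_T/|N_H|$ and the \emph{horizontal mean curvature} $H$. The model hypersurfaces are \emph{Pansu's spheres} \cite{Pansu}. The one of radius $\rho$ has $H=2n/\rho$.

For a mean convex domain of $\R^{2n+1}$, the Heintze--Karcher inequality \cite{HK,Ros,MR} reads
\begin{equation}\label{eq:eucl}
|\Omega|\le\int_\Sigma\int_0^\rho\Big(\frac r\rho\Big)^{2n}\dd r\dd A=\frac{2n}{2n+1}\int_\Sigma\frac{\dd A}{H},\qquad \rho=\frac{2n}H,
\end{equation}
and round spheres are its extremals. Whether Pansu's spheres play the same role is a natural open question, tied to Alexandrov's problem of classifying closed embedded hypersurfaces with constant $H$. That problem was solved by Ritor\'e and Rosales for $C^2$ surfaces in $\HH^1$ \cite{RR2} and for rotational hypersurfaces in $\HH^n$ \cite{RR1}; see \cite{CCHY} for umbilic hypersurfaces. Recently Chen, Kao and Lien classified the stable ones \cite{CKL1} and posted proofs of Pansu's isoperimetric conjecture \cite{CKL2,CKL3}.

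Three obstacles stand in the way. First, the obvious candidate is wrong. Fogagnolo, Pinamonti and Verzellesi \cite{FPV} proved that in $\HH^1$ Pansu's sphere does not minimize $|\Omega|^{-1}\int\dd\sigma/H$, and is not even a critical point. Second, the Jacobian of the normal exponential map contains a non-horizontal derivative of $\alpha$, over which $H$ has no control. Third, Pansu's spheres have two different principal curvatures, so that the usual trace inequality is not sharp on them.

We show that the right inequality is obtained by inserting one factor in \eqref{eq:eucl}.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and let $\Omega\subset\HH^n$ be a bounded open set with $C^2$ boundary $\Sigma$ such that $\inf_{\Sigma^*}H>0$. Set $\rho=2n/H$. Then
\begin{equation}\label{eq:main}
|\Omega|\le\int_{\Sigma}\int_0^{\rho}\Big(\frac r\rho\Big)^{2n}\sqrt{1+(\rho^2-r^2)\,\alpha^2}\,\dd r\dd\sigma ,
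\end{equation}
and equality holds for Pansu's balls.

Conversely, suppose that equality holds and that $\Sigma^*$ is smooth. Suppose also that $H$ is constant or that $\mathscr H^{2n-3}(\Sigma_0)=0$. Then $\Omega$ is a finite union of Pansu balls with disjoint closures.
\end{theorem}

Here $\mathscr H^k$ is the Euclidean Hausdorff measure. The condition on $\Sigma_0$ holds if $\Sigma_0$ is finite, and it always holds if $n\ge4$.

The new factor is a Riemannian area element. Indeed, set
\[
P_\eps(\Omega)=\int_\Sigma\sqrt{|N_H|^2+\eps^2N_T^2}\dd A ,
\]
so that $P_0$ is the sub-Riemannian perimeter and $P_\eps$ are its usual Riemannian approximations. The integrand of \eqref{eq:main} is strictly increasing in $\rho$, so we obtain the following.

\begin{corollary}\label{cor}
Let $n\ge2$ and let $\Omega\subset\HH^n$ be a bounded open set with $C^2$ boundary and $H\ge2n$ on $\Sigma^*$. Then
\[
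|\Omega|\le\int_0^1 r^{2n}\,P_{\sqrt{1-r^2}}(\Omega)\dd r .
\]
If $\Sigma^*$ is smooth, equality holds if and only if $\Omega$ is a union of unit Pansu balls with disjoint closures.
\end{corollary}

Let us be explicit about what is not proved here. We do not address the Bernstein conjecture stated in \cite{Golo}, and we do not settle Alexandrov's problem. When $H=2n$, Minkowski's formula gives $|\Omega|=\frac{2n+1}{4n(n+1)}P_0(\Omega)$, see \cite[\S3.1]{CKL1}. Corollary~\ref{cor} then shows that a connected $\Sigma$, with $\Sigma^*$ smooth, is a Pansu sphere if and only if
\[
\int_0^1r^{2n}P_{\sqrt{1-r^2}}(\Omega)\dd r\le\frac{2n+1}{4n(n+1)}P_0(\Omega).
\]
In contrast with the Euclidean case, this is not a formal consequence of Minkowski's formula.

To prove Theorem~\ref{thm:main} we move $\Sigma$ inwards with speed $\rho^{-j}F(\rho\alpha)$, where $F(a)=1+a\arctan a$ and $j=1+(n-1)^{-2}$. This flow shrinks Pansu's spheres by dilations. We show that the derivative of the deficit in \eqref{eq:main} is, up to a divergence, a definite quadratic form in the quantities that vanish on Pansu's spheres. For $n\ge2$ the horizontal tangent bundle of a hypersurface is not integrable, and this lets us trade the non-horizontal derivatives for horizontal ones. To pass through the singularities of the flow we use an elliptic regularization in the Riemannian approximations.

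Several ingredients are borrowed. The function $F$ is the test function of Chen, Kao and Lien \cite{CKL1}. The tensors $E$ and $\eta$ below, the part of our quadratic form that survives when $H$ is constant, and the centre map used in the equality case also appear there. Elliptic regularization is due to Evans--Spruck \cite{ES} and Ilmanen \cite{Ilm}. Schulze \cite{Sch} used it with powers of the mean curvature to prove isoperimetric inequalities. For variation formulas and Codazzi equations in $\HH^n$ see \cite{Ver,CCHY}; we derive the versions that we need.

The plan is the following. Section~\ref{sec:prel} contains the definitions, and Section~\ref{sec:weight} the properties of the weight in \eqref{eq:main}. The divergence identity and the positivity of its quadratic form are established in Section~\ref{sec:div}. In Section~\ref{sec:reg} we solve the regularized flow, and in Section~\ref{sec:char} we deal with characteristic points. Section~\ref{sec:proof} completes the proof. Appendix~\ref{app} collects the formulas for level sets.

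\section{Preliminaries}\label{sec:prel}

Throughout the paper $n\ge2$ and
\[
\ell=2n,\qquad m=\ell-2,\qquad Q=\ell+2,\qquad \gamma=\frac2m,\qquad\kappa=\gamma^2,\qquad j=1+\kappa\in(1,2].
\]
The letter $K$ denotes positive constants, which depend only on $n$ in Sections~\ref{sec:weight} and~\ref{sec:div}.

\subsection{The Heisenberg group}
Let $J$ be the standard complex structure of $\R^\ell$. The group $\HH^n$ is $\R^\ell\times\R$ with the product $(z,t)*(z',t')=(z+z',t+t'+\la Jz,z'\ra)$. The left-invariant fields $X_i=\de_{z_i}+\la Jz,e_i\ra\de_t$ and $T=\de_t$ satisfy
\begin{equation}\label{eq:comm}
[X_i,X_k]=2\la Je_i,e_k\ra T .
\end{equation}
Dilations are $(z,t)\mapsto(\lambda z,\lambda^2t)$, and $|\Omega|$ is the Lebesgue measure.

\subsection{Hypersurfaces}\label{ss:hyp}
Let $N$ be the Euclidean outer unit normal of $\Sigma=\de\Omega$ and $\dd A$ the Euclidean area. Set $N_H=(\la N,X_i\ra)_{i\le\ell}$ and $N_T=\la N,T\ra$. On $\Sigma^*$ we have $\nu=N_H/|N_H|$ and $H=\sum_iX_i\nu_i$. For $\eps>0$, let $g_\eps$ be the metric in which $X_1,\dots,X_\ell,\eps T$ are orthonormal. We write $H_\eps$ for the mean curvature of $\Sigma$ in $g_\eps$ (the sum of the principal curvatures), and
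\[
\dd\sigma_\eps=\sqrt{|N_H|^2+\eps^2N_T^2}\dd A,\qquad\alpha_\eps=N_T\big/\sqrt{|N_H|^2+\eps^2N_T^2}.
\]

Near a characteristic point, $\Sigma$ is a graph $t=\varphi(z)$ and $N_H$ is a nonzero multiple of $\mathbf p=Jz-\nabla\varphi$. Since $D\mathbf p-(D\mathbf p)^T=2J$, the rank of $D\mathbf p$ is at least $n$. Hence $n$ components of $\mathbf p$ are part of a $C^1$ chart of $\Sigma$. It follows that $\Sigma_0$ has dimension at most $n$ and, because $n\ge2$, that
\begin{equation}\label{eq:sub}
\int_{\Sigma\cap B_r(x)}\frac{\dd A}{|N_H|}\le K_\Sigma\, r^{2n-1}\qquad\text{for $x\in\Sigma_0$ and $r$ small.}
\end{equation}

The unit Pansu sphere is
\[
\big\{(z,t):\ |z|=\cos\theta,\ t=\tfrac12(\theta+\sin\theta\cos\theta),\ |\theta|\le\tfrac\pi2\big\}.
\]
It is of class $C^2$. It has $H=\ell$, $\alpha=\tan\theta$ and $\dd\sigma=\cos^\ell\theta\dd\theta\dd\omega$, where $\dd\omega$ is the area of $S^{\ell-1}$. Pansu's spheres are its images under dilations and left translations.

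\subsection{Level sets}\label{ss:level}
Let $\eps,\delta>0$. On $\HH^n\times\R$, with last coordinate $y$, set $X_{\ell+1}=\eps T$ and $X_{\ell+2}=\de_y$. We identify $\sum v_iX_i$ with $v\in\R^{\ell+2}$, and $\nabla$, $\dv$ and the componentwise derivative $D$ refer to this frame. If $J$ is extended by zero, \eqref{eq:comm} remains true. For a smooth function $u$ on an open subset of $\HH^n$ define
\begin{gather*}
U=u+\delta y,\qquad W=|\nabla U|,\qquad\nu=\nabla U/W,\qquad\alpha=Tu/W,\qquad H=\dv\nu,\\
P=I-\nu\otimes\nu,\qquad\nt f=P\nabla f,\qquad A=W^{-1}P\big(\tfrac12(X_iX_kU+X_kX_iU)\big)P .
\end{gather*}
Then $\tr A=H$. We set $\tr_VA=A_{\ell+1,\ell+1}+A_{\ell+2,\ell+2}$. The fields
\[
Z=J\nu,\qquad S=T-\alpha\nu=\eps^{-1}Pe_{\ell+1},\qquad Y=PJZ
\]
are tangent to the level sets of $U$. With
\[
\varsigma^2:=1-|Z|^2=\eps^2\alpha^2+\nu_{\ell+2}^2
\]
we have $|Y|\le\varsigma$. For a tangent field $V$ and a function $f$ we put
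\begin{gather*}
\Div V=W^{-1}\dv(WV),\qquad Lf=\Div\nt f+qf,\\
q=|A|^2-4Z(\alpha)+(\ell+2|Z|^2)\alpha^2 .
\end{gather*}

We also allow $\eps=\delta=0$, at points where $W\ne0$. The last two fields are then dropped, $\varsigma=0$ and $Y=0$. In this case $\nu,\alpha,H$ are those of Section~\ref{ss:hyp}, and $\Div$ is the divergence with respect to $\dd\sigma$ on each level set.

\section{The weight}\label{sec:weight}

For $a\in\R$ write $\theta=\arctan a$, $c=\cos\theta$, $s=\sin\theta$ and $p=1+a^2=c^{-2}$. Primes denote derivatives in $a$. Define
\begin{gather*}
F=1+a\theta,\qquad G=\ell Q\int_0^1r^\ell\sqrt{1+(1-r^2)a^2}\dd r,\\
M=\frac{G+aG'}\ell,\qquad g=G-aG',\qquad h=Q-g .
\end{gather*}
For $H>0$ and $\alpha\in\R$ we set $\rho=\ell/H$, $a=\rho\alpha$ and
\[
e(H,\alpha)=\rho\,G(a).
\]
Inequality \eqref{eq:main} says that $\mathscr E(\Omega):=\int_\Sigma e\dd\sigma-\ell Q|\Omega|$ is nonnegative.

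We have $F'=\theta+sc$, $F''=2c^4$ and $F-aF'=c^2$. For $a\ge0$,
\begin{equation}\label{eq:F}
\begin{gathered}
1\le cF\le\tfrac\pi2,\qquad 2sc\le F'\le2s\sqrt{1-s^2/3},\\
F\ge1+s^2+\tfrac23s^4+\tfrac12s^6 .
\end{gathered}
\end{equation}
Indeed, $cF=c+\theta s$ is increasing and $F'=2\int_0^s\sqrt{1-v^2}\dd v$. The last bound comes from the power series of $s\arcsin s/\sqrt{1-s^2}$.

\begin{lemma}\label{lem:G}
We have
\begin{equation}\label{eq:ode}
p(M-aM')=h,\qquad pM''+G''=2(M-aM').
\end{equation}
Moreover $K^{-1}F\le M\le KF$, and for $a\ge0$
\begin{equation}\label{eq:bounds}
\begin{gathered}
0\le M'\le2scM,\qquad0\le2G'\le\ell M',\qquad0<G''\le c^2g,\\
g/\ell\le h\le\ell M/3,\qquad 0<g\le\ell M,\qquad g\le\tfrac14\ell(\ell+1)\,cM .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda=1-r^2$, $R=\sqrt{1+\lambda a^2}\ge1$ and $\mathrm I(f)=\ell Q\int_0^1r^\ell f\dd r$. Then $\mathrm I(1)=\ell Q/(\ell+1)$ and $\mathrm I(\lambda)=2\,\mathrm I(1)/(\ell+3)$. Also
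\begin{gather*}
g=\mathrm I(R^{-1}),\qquad G'=a\,\mathrm I(\lambda R^{-1}),\qquad G''=\mathrm I(\lambda R^{-3}),\\
\ell M=\mathrm I(2R-R^{-1}),\qquad\ell M'=2G'+aG'',\qquad\ell(M-aM')=\mathrm I(R^{-3}).
\end{gather*}
Integrating $\de_r(r^{\ell+1}/R)=r^\ell(\ell R^{-1}+pR^{-3})$ gives the first identity in \eqref{eq:ode}. The second one is its derivative.

We have $g\le\mathrm I(1)\le\ell M$, and so $h\ge\mathrm I(1)/\ell\ge g/\ell$. From $\ell M'\le3a\,\mathrm I(\lambda)\le a\ell M$ and $aM'\le M$ we get $M'/M\le\min(a,1/a)\le2sc$. The bound on $G''$ follows from $\lambda p\le R^2$. Since $h=\mathrm I(1+1/\ell-R^{-1})$, the bound $h\le\ell M/3$ follows from $2R+2/R\ge4\ge3(1+1/\ell)$.

Finally, $R$ is concave in $\lambda$ and $1/R$ is convex, so $R\ge1-\lambda+\lambda/c$ and $1/R\le1-\lambda+\lambda c$. Therefore
\[
g\le\frac{\ell+1+2c}{\ell+3}\,\mathrm I(1),\qquad\ell M\ge\mathrm I(2R-1)\ge\frac{\ell-1+4/c}{\ell+3}\,\mathrm I(1).
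\]
This gives the last bound in \eqref{eq:bounds}. Together with $R\le1/c$ and \eqref{eq:F}, it also shows that $M$ is comparable with $F$.
\end{proof}

We will use two odd functions:
\[
\Pi=\ell MF'-G'F-M'-2scM,\qquad\Gamma=2M'+2scM+2c^2G'-QF' .
\]

\begin{lemma}\label{lem:Pi}
The functions $\Gamma$ and $\Pi-G'F$ are bounded, and
\begin{equation}\label{eq:Pi}
\begin{gathered}
\Pi'=G'F'+2mMc^4,\qquad\Gamma'=-2mMc^4,\\
F(\ell G-\ell Q)+\ell M-\ell a(\Pi+\Gamma)=0 .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Since $\ell M=g+2aG'$, we have
\begin{equation}\label{eq:wr}
2G'F-\ell MF'=2c^2G'-gF' .
\end{equation}
Boundedness follows from this and from Lemma~\ref{lem:G}. Set $M_0=M-aM'=c^2h$, so that $(2scM)'=4Mc^4-2c^2M_0$. Using $\ell M'=2G'+aG''$ and \eqref{eq:ode},
\begin{align*}
\Pi'&=G'F'+2mMc^4+c^2(2M_0-G''-pM'')=G'F'+2mMc^4,\\
\Gamma'&=2c^2M_0+c^4(4M-4aG'-2Q)=c^4(4M-2\ell M).
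\end{align*}
By \eqref{eq:wr}, $\Pi+\Gamma=G'F-hF'+M'$. The last expression in \eqref{eq:Pi} is thus $\ell(M_0-hF+ahF')$, which is zero.
\end{proof}

\section{A divergence identity}\label{sec:div}

We work in the setting of Section~\ref{ss:level} and assume $H>0$. Then $\rho=\ell/H$ and $a=\rho\alpha$ are smooth functions. Set
\[
\mu=-\de_He=\rho^2M,\qquad e_\alpha=\de_\alpha e=\rho^2G',\qquad\phi=\rho^{-j}F,\qquad w=\rho^{3-j}MF' .
\]
The first variation of $\mathscr E$ is described by the operator
\[
\mathscr J(f)=f(eH-\ell Q)+\mu Lf-e_\alpha S(f).
\]
Let $P_H$ be the projection onto the first $\ell$ coordinates. For $\eps=\delta=0$, the following quantities vanish on Pansu's spheres:
\[
E=\rho A-(PP_HP+Z\otimes Z),\qquad\eta=\rho\nt\theta-Z,\qquad\xi=\nt\rho .
\]
Define the quadratic form
\[
\mathscr Q=2|\eta|^2+c^2|E|^2+b_2|\xi|^2+\la\eta,b_1\xi+b_4J\xi\ra-\la EZ,2c^2\eta+b_3\xi\ra,
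\]
where
\begin{align*}
b_1&=(1+\kappa)\frac{M'}M-2sc-\kappa\frac{hF'}M,\\
b_2&=2c^2+\kappa(3F-c^2),\\
b_3&=\frac1m\Big[\kappa\,\frac{2c^2G'-gF'}M-(1-\kappa)\Big(\frac{M'}M+2sc\Big)\Big],\\
b_4&=\frac1m\Big[(1+\kappa pF)\frac{G''}M-2\ell c^2\Big].
\end{align*}
Finally, consider the one-form
\[
\beta=w\dd H-e_\alpha\dd\phi+\mathrm d(\rho^{1-\kappa}\Pi),
\]
the tangent field $\beta^\sharp$ obtained from it by replacing $\mathrm d$ with $\nt$, and
\[
V=-\mu\nt\phi+w\nt\alpha+\rho^{1-\kappa}\Pi S+\tfrac1mPJ\beta^\sharp+\rho^{-\kappa}(\Gamma Z+2Mc^2Y).
\]

\begin{proposition}\label{prop:pos}
The functions $b_1$, $b_3/c$ and $b_4$ are bounded, and
\[
M\mathscr Q\ge K^{-1}\big(F|\eta|^2+F^2|\xi|^2+F^{-1}|E|^2\big).
\]
\end{proposition}

\begin{proposition}\label{prop:id}
It holds that $\mathscr J(\phi)+\Div V=\rho^{-j}(M\mathscr Q+\mathscr R)$. Here $\mathscr R=0$ if $\eps=\delta=0$, and otherwise
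\begin{equation}\label{eq:R}
|\mathscr R|\le K\Big(\varsigma+\frac{\rho\,\nu_{\ell+2}^2}{\eps F}\Big)\big(1+|\eta|+F|\xi|\big).
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:div}
Let $0<\eps\le1$ and $0<\delta\le\eps^4$. If $\phi=1/W$, then
\[
\dv(e\nu+WV)\ge\ell Q-K\eps(1+H).
\]
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:pos}}
By parity we may assume $a\ge0$. Write $x=s^2$. Since $|EZ|\le|E|$, completing the square in $E$ gives
\[
\mathscr Q\ge(1+x)|\eta|^2+\la\eta,(b_1-b_3)\xi+b_4J\xi\ra+\Big(b_2-\frac{b_3^2}{4c^2}\Big)|\xi|^2 .
\]
We have $\xi\perp J\xi$ and $|J\xi|\le|\xi|$. So $\mathscr Q$ is positive definite provided that
\begin{equation}\label{eq:disc}
(b_1-b_3)^2+b_4^2+(1+x)\,b_3^2/c^2<4(1+x)\,b_2 .
\end{equation}

We estimate the three terms on the left by means of \eqref{eq:F} and \eqref{eq:bounds}. Note that $1/m=\gamma/2$ and $\ell\gamma=2+2\gamma$. Put
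\[
k_\gamma=\tfrac14\kappa\ell(\ell+1)=(1+\gamma)(1+\tfrac32\gamma).
\]
Write $b_1-b_3=B_1+B_2$, with
\begin{align*}
B_1&=(1+\kappa)\frac{M'}M-2sc-\gamma\kappa c^2\frac{G'}M+\frac\gamma2(1-\kappa)\Big(\frac{M'}M+2sc\Big),\\
B_2&=\kappa F'\,\frac{g/m-h}M .
\end{align*}
Since $\gamma\kappa G'\le\kappa(1+\gamma)M'\le(1+\kappa)M'$ and $M'\le2scM$, we have $|B_1|\le2sc$. Also
\[
-\ell M/3\le g/m-h\le g/m-g/\ell\le\gamma M .
\]
Next, $2c^2G'$ and $gF'$ both lie between $0$ and $\frac14\ell(\ell+1)cF'M$. Finally,
\[
0<(1+\kappa pF)G''\le(c^2+\kappa F)g\le(\ell c^2+\tfrac\pi2k_\gamma)M .
\]
Altogether,
\begin{equation}\label{eq:three}
\begin{gathered}
|b_1-b_3|\le2sc+\tfrac23\gamma(1+\gamma)F',\qquad|b_3|/c\le\tfrac\gamma2\big(k_\gamma F'+4(1-\kappa)s\big),\\
-(2+2\gamma)c^2<b_4\le\tfrac\gamma2\big(\tfrac\pi2k_\gamma-\ell c^2\big).
\end{gathered}
\end{equation}
In particular $b_1$, $b_3/c$ and $b_4$ are bounded.

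\emph{The case $n\ge3$.} Here $\gamma\le\frac12$, so $k_\gamma\le\frac{21}8$ and $(2+2\gamma)^2\le7+8\kappa$. From \eqref{eq:three} and $F'\le2s$ we obtain
\begin{gather*}
(b_1-b_3)^2\le8x(c^2+\kappa),\qquad b_3^2/c^2\le17.1\,\kappa x,\\
b_4^2\le(7+8\kappa)c^4+4.5\,\kappa x^2 .
\end{gather*}
Moreover $b_2\ge2c^2+2\kappa(1+x)^2$. The right side of \eqref{eq:disc} therefore exceeds the left side by at least
\[
c^2(8-7c^2)+\kappa\,(14.9\,x-5.6\,x^2+8x^3)>0 .
\]

\emph{The case $n=2$.} Here $\gamma=\kappa=1$ and $k_\gamma=5$. By \eqref{eq:F}, the right side of \eqref{eq:disc} is at least $16+24x+16x^2+14x^3+6x^4$. By \eqref{eq:three}, the Cauchy--Schwarz inequality and $F'^2\le4x(1-x/3)$,
\begin{align*}
(b_1-b_3)^2+(1+x)\frac{b_3^2}{c^2}&\le\frac73\Big(4xc^2+\frac43F'^2\Big)+\frac{25}4(1+x)F'^2\\
&\le47x+4x^2-8x^3 .
\end{align*}
It remains to show that $b_4^2<\Delta:=16-23x+12x^2+22x^3+6x^4$. If $b_4<0$, then $b_4^2<16(1-x)^2\le\Delta$. If $b_4\ge0$, then $b_4\le2+2x$, and
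\[
\Delta-(2+2x)^2=12-31x+8x^2+22x^3+6x^4 .
\]
This polynomial is convex on $[0,1]$. At $x=0.55$ its value exceeds $1.5$ and its slope lies in $(0,2)$, so it is positive on $[0,1]$.

Thus $\mathscr Q$ is positive definite for every $a$. Regard it as a form in the variables $(\eta,cE,\sqrt F\,\xi)$. As $|a|\to\infty$ it converges to $2|\eta|^2+|cE|^2+3\kappa|\sqrt F\,\xi|^2$, uniformly in $\nu$. By compactness it is uniformly positive definite. Since $M$, $F$ and $1/c$ are comparable, the proposition follows.\qed

\subsection{Proof of Proposition~\ref{prop:id}}
We will use the formulas of Appendix~\ref{app} and
\[
\rho\nt a=p(Z+\eta),\qquad\rho^2\nt\alpha=p(Z+\eta)-a\xi .
\]

\emph{Step 1.} Add to $\mathscr J(\phi)$ the divergence of the first three terms of $V$. By \eqref{eq:A2} and \eqref{eq:A4}, the result is
\begin{multline*}
\phi(eH-\ell Q)-\la\nt\mu,\nt\phi\ra+\la\nt w,\nt\alpha\ra\\
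+(\mu\phi-\alpha w)q+\beta(S)-\rho^{-j}\ell a\Pi .
\end{multline*}
Here $\mu\phi-\alpha w=\rho^{2-j}Mc^2$. We expand the gradients, using $F''=2c^4$ and $p(M'F-MF')=M'-hF'$. After multiplication by $\rho^j$, the expression becomes
\begin{equation}\label{eq:S1}
\begin{aligned}
&F(\ell G-\ell Q)-\ell a\Pi+\rho^j\beta(S)\\
&\quad+M\big[2|Z+\eta|^2+b_1\la Z+\eta,\xi\ra+b_2|\xi|^2\big]\\
&\quad+M\big[c^2|\rho A|^2-4\la Z,Z+\eta\ra+4sc\la Z,\xi\ra+(\ell+2|Z|^2)s^2\big].
\end{aligned}
\end{equation}

\emph{Step 2.} The definition of $\beta$ gives
\[
\beta=\rho^{1-\kappa}\big[(\Pi'-G'F')\dd a+\big(jG'F-\ell MF'+(1-\kappa)\Pi\big)\dd\log\rho\big].
\]
By \eqref{eq:Pi} and \eqref{eq:wr}, this is
\[
\beta=m\rho^{1-\kappa}M(2c^4\dd a+b_3\dd\log\rho).
\]
Hence $\beta^\sharp=m\rho^{-\kappa}M\chi$, where $\chi=2c^2(Z+\eta)+b_3\xi$. The term containing $\Pi$ in the definition of $\beta$ is exact, so
\begin{align*}
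\mathrm d\beta&=\rho^{1-\kappa}\big[(jG'F-\ell MF')'+(1-\kappa)G'F'\big]\dd a\wedge\mathrm d\log\rho\\
&=m\rho^{1-\kappa}Mc^2b_4\dd a\wedge\mathrm d\log\rho .
\end{align*}
Apply \eqref{eq:A5} to $a$ and to $\log\rho$. Since $\rho AZ=(2-\varsigma^2)Z+EZ$, we get
\begin{equation}\label{eq:S2}
\begin{aligned}
\rho^j\Div\big(\tfrac1mPJ\beta^\sharp\big)&=-\rho^j\beta(S)-2\varsigma^2\tfrac\rho\eps M\chi_{\ell+1}+Mb_4\la Z+\eta,J\xi\ra\\
&\quad+M\la(m+\varsigma^2)Z-EZ+aY,\chi\ra .
\end{aligned}
\end{equation}
When $\eps=0$, the second term on the right is absent.

\emph{Step 3.} By \eqref{eq:A2} and \eqref{eq:Pi},
\begin{equation}\label{eq:S3}
\begin{aligned}
\rho^j\Div(\rho^{-\kappa}\Gamma Z)&=-2mMc^2\la Z,Z+\eta\ra-\kappa\Gamma\la Z,\xi\ra-\ell a\Gamma,\\
\rho^j\Div(2\rho^{-\kappa}Mc^2Y)&=2Mc^2(\rho\tr_VA-\ell\varsigma^2)\\
&\quad+2\la(M'-2scM)(Z+\eta)-\kappa Mc^2\xi,Y\ra .
\end{aligned}
\end{equation}

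\emph{Step 4.} The tensor $A^0=PP_HP+Z\otimes Z$ satisfies
\[
|A^0|^2=\ell+2+O(\varsigma^2),\qquad\la A,A^0\ra=H-\tr_VA+\la AZ,Z\ra .
\]
Hence
\[
|\rho A|^2=|E|^2+2\la EZ,Z\ra+\ell+2-2\rho\tr_VA+O(\varsigma^2).
\]
Now add \eqref{eq:S1}, \eqref{eq:S2} and the two identities \eqref{eq:S3}. The terms containing $\beta(S)$, $\tr_VA$, $\la EZ,Z\ra$ and $\la Z,\eta\ra$ cancel, apart from those carrying a factor $\varsigma^2$. The coefficient of $\la Z,\xi\ra$, with the same exception, is
\[
M(b_1+4sc+mb_3)-\kappa\Gamma=0,
\]
because $g+h=Q$. The terms of order zero add up to
\[
F(\ell G-\ell Q)+\ell M-\ell a(\Pi+\Gamma)+O(\varsigma^2Mc^2),
\]
which is $O(\varsigma^2Mc^2)$ by \eqref{eq:Pi}. The quadratic terms give $M\mathscr Q$. Since $\la Z,J\xi\ra=-\la Y,\xi\ra$, what is left is
\begin{align*}
\mathscr R&=O(\varsigma^2Mc^2)+M\la\varsigma^2Z+aY,\chi\ra-2\varsigma^2\tfrac\rho\eps M\chi_{\ell+1}-Mb_4\la Y,\xi\ra\\
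&\quad+2\la(M'-2scM)(Z+\eta)-\kappa Mc^2\xi,Y\ra .
\end{align*}
The functions $M'$, $cM$, $Mb_3$ and $b_4$ are bounded, so $M|\chi|\le KF^{-1}(1+|\eta|+F|\xi|)$. Moreover $|Y|\le\varsigma$, $|a|\le F$ and $\varsigma^2\rho/\eps\le\varsigma F+\rho\nu_{\ell+2}^2/\eps$. This proves \eqref{eq:R}.\qed

\subsection{Proof of Proposition~\ref{prop:div}}
Since $\phi=1/W$, formulas \eqref{eq:A1} and \eqref{eq:A4} give $\phi\,\nu(\alpha)=-S(\phi)$ and $\phi\,\nu(H)=-L\phi$. Therefore $W\mathscr J(\phi)=\dv(e\nu)-\ell Q$. As $W\rho^{-j}=1/F$, Proposition~\ref{prop:id} becomes
\[
\dv(e\nu+WV)-\ell Q=(M\mathscr Q+\mathscr R)/F .
\]
The number $\nu_{\ell+2}/F=\delta\rho^{-j}$ is at most $1$. It is thus at most its $j$-th root, which is at most $\eps^2/\rho$. Hence the first factor in \eqref{eq:R} is at most $\varsigma+\eps\le2$. Proposition~\ref{prop:pos} and Young's inequality give $M\mathscr Q+\mathscr R\ge-K(\varsigma+\eps)$. Finally,
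\[
\frac\varsigma F\le\frac{\eps|\alpha|}F+\frac{\nu_{\ell+2}}F\le\frac{\eps+\eps^2}\rho\le\eps H .\qed
\]

\section{Elliptic regularization}\label{sec:reg}

\begin{proposition}\label{prop:eps}
Let $0<\eps\le1$ and let $\Omega$ be a bounded open set with $C^2$ boundary and $H_\eps>0$. Then
\[
\ell Q|\Omega|\le\int_\Sigma e(H_\eps,\alpha_\eps)\dd\sigma_\eps+K\eps\big(|\Omega|+P_\eps(\Omega)\big),
\]
where $K$ depends only on $n$.
\end{proposition}

By approximation in $C^2$ we may assume that $\Sigma$ is smooth. In the rest of this section $\eps$ is fixed. Constants may depend on $\eps$ and $\Omega$, but not on $\delta$.

Since $aF'<F$ and $j>1$, the function $\rho\mapsto\rho^{-j}F(\rho\alpha)$ has negative derivative and decreases from $+\infty$ to $0$. For $W>0$ and $\tau\in\R$, let $\rho(W,\tau)$ be the solution of $\rho^{-j}F(\rho\tau/W)=1/W$, and set $\mathscr K(W,\tau)=\ell/\rho(W,\tau)$. This function is smooth and positive, and it is strictly decreasing along rays from the origin. If $\eps|\tau|\le W$, then
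\begin{equation}\label{eq:K}
\mathscr K\le\ell W^{-1/j},\qquad\text{and}\qquad\mathscr K\ge K^{-1}W^{-1/j}\quad\text{for $W$ small.}
\end{equation}
In the notation of Section~\ref{ss:level}, the conditions $H>0$ and $\phi=1/W$ are equivalent to the equation in the Dirichlet problem
\begin{equation}\label{eq:pde}
H[u]:=\dv(\nabla U/W)=\mathscr K(W,Tu)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Sigma .
\end{equation}
Let $\mathbf n$ be the outer $g_\eps$-unit normal of $\Sigma$. Define $w_0>0$ on $\Sigma$ by $\mathscr K(w_0,w_0\alpha_\eps)=H_\eps$.

\begin{lemma}\label{lem:pde}
For small $\delta$, problem \eqref{eq:pde} has a solution $u\in C^\infty(\overline\Omega)$. As $\delta\to0$, $\de_{\mathbf n}u\to w_0$ uniformly on $\Sigma$.
\end{lemma}

\begin{proof}
In the coordinates $(z,t)$, $H[u]$ has the form $a^{ik}(z,Du)D_{ik}u$, with $(a^{ik})$ smooth and positive definite. By \cite[Theorem 13.8]{GT} and Schauder theory, it suffices to bound in $C^1(\overline\Omega)$ the solutions of
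\[
H[u]=\vartheta\mathscr K,\qquad u|_\Sigma=0,\qquad0\le\vartheta\le1 .
\]
These equations do not contain $u$ itself, so the comparison principle applies. In particular $u\le0$.

Choose $z_0$ outside the projection of $\overline\Omega$. For $\Lambda\ge1$, the function $\Lambda(|z-z_0|^2-R_0^2)$ has $H[\,\cdot\,]\ge1/K$. By \eqref{eq:K} it is a subsolution for $\Lambda$ large. Taking $R_0$ large as well, we obtain $u\ge-K_0$.

Let $u_0$ be the product of $w_0$, extended smoothly, and the signed $g_\eps$-distance from $\Sigma$, negative in $\Omega$. In a collar $\{-r_1\le u_0\le0\}$ let $H^{\rm lev}$ be the $g_\eps$-mean curvature of its level sets. If $\psi'\ge0$, then
\begin{equation}\label{eq:bar}
H[\psi(u_0)]=\frac{\psi'|\nabla u_0|}WH^{\rm lev}+\frac{\delta^2}{W^3}\big(\psi''|\nabla u_0|^2+O(\psi')\big).
\end{equation}
Fix $\lambda\in(0,1)$. For $r_1$ small we have, in the collar,
\[
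\mathscr K\big((1+\lambda)(|\nabla u_0|,Tu_0)\big)<H^{\rm lev}<\mathscr K\big((1-\lambda)(|\nabla u_0|,Tu_0)\big).
\]

Take $\psi$ with $\psi(0)=0$, $\psi'\ge\psi'(0)=1+\lambda$ and $\psi(-r_1)\le-K_0$. By \eqref{eq:bar}, $\psi(u_0)$ is a subsolution in the collar for small $\delta$ and all $\vartheta$. Hence $0\le\de_{\mathbf n}u\le(1+\lambda)w_0$. The equation is left-invariant, so the derivatives of $u$ along right-invariant fields solve a linear elliptic equation without terms of order zero. They attain their extrema on $\Sigma$. This gives the $C^1$ bound, and thus existence.

Now let $\vartheta=1$. Take $\psi(0)=0$ and $\psi'(r)=(1-\lambda)(1+r/r_1)^3$ on $[-r_1,0]$. Extend $\psi(u_0)$ to $\Omega$ by a constant; the result is of class $C^2$. Since $\psi''\le K(\psi')^{2/3}$, formula \eqref{eq:bar} gives $H[\psi(u_0)]\le K(1+W^{-1/3})$. By \eqref{eq:K} and $j\le2$, there is $W_1>0$, independent of $\delta$, such that $\psi(u_0)$ is a strict supersolution where $W\le W_1$. Where $W\ge W_1$, the same is true for small $\delta$ by \eqref{eq:bar}. Hence $u\le\psi(u_0)$, and $\de_{\mathbf n}u\ge(1-\lambda)w_0$. Since $\lambda$ is arbitrary, the lemma follows.
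\end{proof}

\subsection{Proof of Proposition~\ref{prop:eps}}
Let $u$ be given by Lemma~\ref{lem:pde}, with $\delta\le\eps^4$. We integrate the inequality of Proposition~\ref{prop:div} over $\Omega$. All fields are independent of $y$, so the divergence theorem on $\Omega$ applies. It gives $\int_\Omega H\le P_\eps(\Omega)$.

On $\Sigma$ write $u_{\mathbf n}=\de_{\mathbf n}u$, and let $u_{\mathbf{nn}}$ be the second $g_\eps$-normal derivative. By Lemma~\ref{lem:pde}, $W\to w_0$, $\alpha\to\alpha_\eps$ and $H\to H_\eps$ uniformly on $\Sigma$. So the flux of $e\nu$ tends to $\int_\Sigma e(H_\eps,\alpha_\eps)\dd\sigma_\eps$. On $\Sigma$ we also have $H=H_\eps u_{\mathbf n}/W+\delta^2u_{\mathbf{nn}}/W^3$, and therefore
\begin{equation}\label{eq:unn}
\delta^2u_{\mathbf{nn}}\to0\quad\text{uniformly on }\Sigma .
\end{equation}

It remains to show that the flux of $WV$ tends to zero. Inspecting its definition, we see that $V=PV_0$ for a field $V_0$ whose last component vanishes. Hence
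\[
V(u)=-\delta V_{\ell+2}=\delta^2W^{-1}\la V_0,\nu\ra .
\]
By \eqref{eq:pde}, $\rho$ and $a$ are smooth functions of $(z,Du,\delta)$, so $V_0$ is affine in $D^2u$. Since $u=0$ on $\Sigma$, the flux has the form
\[
\delta^2\int_\Sigma\Big(f_0+f_1\,u_{\mathbf{nn}}+\sum_kf_{2,k}\,\mathbf t_k(u_{\mathbf n})\Big)\dd A .
\]
Here the $\mathbf t_k$ are fixed smooth fields tangent to $\Sigma$. The coefficients are smooth functions of the point, of $\delta\ge0$ and of $u_{\mathbf n}$, which stays in a compact subset of $(0,\infty)$. Take a primitive of $f_{2,k}$ in the variable $u_{\mathbf n}$ and integrate by parts on $\Sigma$. This shows that the integral of the last sum is bounded. By \eqref{eq:unn}, the flux tends to zero.\qed

\section{Characteristic points}\label{sec:char}

Horizontal mean convexity need not imply $H_\eps>0$ near $\Sigma_0$. A small deformation repairs this.

\begin{proposition}\label{prop:char}
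Let $\Omega$ be a bounded open set with $C^2$ boundary and $H\ge H_0>0$ on $\Sigma^*$. There are open sets $\Omega_r$, converging to $\Omega$ in $C^2$ as $r\to0^+$, with the following property. For each small $r>0$, the boundary of $\Omega_r$ has $H_\eps\ge H_0/4$ for all sufficiently small $\eps$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:char}}
Choose a $C^2$ defining function $u$ of $\Omega$ which, near $\Sigma_0$, is the signed vertical distance $\pm(t-\varphi(z))$ from $\Sigma$. For small $r$, solve
\[
\de_ru_r=\tfrac12\sum_{i\le\ell}(X_iu_r)^2,\qquad u_0=u,
\]
near $\Sigma$ by the method of characteristics. The Hamiltonian is smooth, so $u_r\in C^2$ and $u_r\to u$ in $C^2$. Let $\Omega_r$ be the set defined by $u_r$. Outside any fixed neighbourhood of $\Sigma_0$, its boundary has $H\ge H_0/2$ for small $r$.

Near $\Sigma_0$ we may assume that the sign is $+$, thanks to the isometry $(z,t)\mapsto(\bar z,-t)$. Then $u_r=t-\varphi_r(z)$. Let $\mathbf p=Jz-\nabla\varphi_r$ and $D\mathbf p=B+J$, with $B$ symmetric. Where $\mathbf p\ne0$ put $\nu=\mathbf p/|\mathbf p|$ and $k=\tr B-\la B\nu,\nu\ra$. Then
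\begin{equation}\label{eq:Heps}
H=\frac k{|\mathbf p|},\qquad H_\eps=\frac{|\mathbf p|^2k+\eps^2\tr B}{(|\mathbf p|^2+\eps^2)^{3/2}} .
\end{equation}

We claim that $\tr B\ge0$ at a characteristic point of $\Sigma$. Let $\mathcal U$ be the range of $B+J$ at this point, so that $\dim\mathcal U\ge2$. Every unit vector $v\in\mathcal U$ is a limit of values of $\nu$, hence $\la Bv,v\ra\le\tr B$. On $\mathcal U^\perp=\ker(B-J)$ we have $\la Bv,v\ra=0$. So $\tr B\le(\dim\mathcal U)\tr B$, and the claim follows.

Along the characteristics $\dot z=-\mathbf p$ we have
\[
\dot{\mathbf p}=-2J\mathbf p,\qquad\dot B=(B+J)^T(B+J).
\]
Thus $|\mathbf p|$ is constant, and $\frac{\mathrm d}{\mathrm dr}\tr B=|B|^2+\ell\ge4$. Where $\mathbf p\neq0$, write $B\nu=\la B\nu,\nu\ra\nu+\mathbf b$ and $Z=J\nu$. Since $|B|^2\ge\la B\nu,\nu\ra^2+2|\mathbf b|^2$,
\[
\dot k=|B|^2+\ell-|B\nu+Z|^2+4\la\mathbf b,Z\ra\ge|\mathbf b+Z|^2+\ell-2\ge2 .
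\]

Consequently, on $\de\Omega_r$ near $\Sigma_0$ we have $k\ge H_0|\mathbf p|+2r$ where $\mathbf p\ne0$, and $\tr B\ge4r$ where $\mathbf p=0$. In particular $H\ge H_0/2$ at all non-characteristic points of $\de\Omega_r$.

Fix $r$. By \eqref{eq:Heps}, $H_\eps\ge2r(|\mathbf p|^2+\eps^2)^{-1/2}\ge H_0$ in a small neighbourhood of the characteristic set, for all small $\eps$. Outside this neighbourhood, $H_\eps\to H$ uniformly.\qed

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The inequality}
Apply Proposition~\ref{prop:eps} to the sets $\Omega_r$ of Proposition~\ref{prop:char}. Let first $\eps\to0$ and then $r\to0$. The densities of $e\dd\sigma_\eps$ and $e\dd\sigma$ with respect to $\dd A$ are uniformly bounded, because $\rho\le4\ell/H_0$ and $G(a)\le K(1+|a|)$. They converge off the characteristic set, which has zero area. Dominated convergence gives $\mathscr E(\Omega)\ge0$, which is \eqref{eq:main}.

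For the unit Pansu ball, the right side of \eqref{eq:main} is
\[
|S^{\ell-1}|\int_{-\pi/2}^{\pi/2}\int_0^1r^\ell c^{\ell-1}\sqrt{1-r^2s^2}\dd r\dd\theta .
\]
In the variables $(v_1,v_2)=(rc,rs)$, the double integral becomes the integral of $v_1^{\ell-1}\sqrt{1-v_2^2}$ over a half disc. It equals $\frac1\ell\int_{-\pi/2}^{\pi/2} c^{\ell+2}\dd\theta$. The profile of the sphere has $|z|=c$ and $\mathrm dt=c^2\dd\theta$, so the right side of \eqref{eq:main} is exactly the volume. Both sides of \eqref{eq:main} are invariant under left translations and homogeneous of degree $Q$. Hence equality holds for all Pansu balls.

\subsection{The case of equality}
Assume the hypotheses of the second part of Theorem~\ref{thm:main}. We use Section~\ref{sec:div} with $\eps=\delta=0$.

Deform $\Sigma$ with velocity $f\nu$, where $f\in C_c^\infty(\Sigma^*)$. The condition $\inf H>0$ persists for a short time. By \eqref{eq:A1} and \eqref{eq:A3}, the variations of $H$ and $\alpha$ are $-Lf$ and $-S(f)$. Those of $\dd\sigma$ and $|\Omega|$ are $fH\dd\sigma$ and $\int f\dd\sigma$. Since $\Omega$ minimizes $\mathscr E$, we get $\int\mathscr J(f)\dd\sigma=0$.

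Take $f=\zeta^2\phi$ with $\zeta\in C_c^\infty(\Sigma^*)$ and $0\le\zeta\le1$. Proposition~\ref{prop:id} and an integration by parts give
\begin{equation}\label{eq:cacc}
\int\zeta^2\rho^{-j}M\mathscr Q\dd\sigma=-\int\tilde V(\zeta^2)\dd\sigma,
\end{equation}
where $\tilde V=V+\mu\nt\phi-\phi\nt\mu-e_\alpha\phi S$. Explicitly,
\begin{multline*}
\tilde V=\rho^{-\kappa}\big[(hF'-M')(Z+\eta)-M(2F+aF')\xi+MPJ\chi+\Gamma Z\big]\\
+\rho^{1-\kappa}(\Pi-G'F)S ,
\end{multline*}
with $\chi$ as in Step 2 of the proof of Proposition~\ref{prop:id}. By Lemmas~\ref{lem:G} and~\ref{lem:Pi},
\[
|\tilde V(\zeta)|\le K\rho^{-\kappa}(1+|\eta|+F^2|\xi|)|\nt\zeta|+K\rho^{1-\kappa}|S(\zeta)| .
\]
As $\Sigma$ is of class $C^2$, the quantities $\rho^{-\kappa}$, $F$ and the Euclidean length of $S$ are $O(1/|N_H|)$. The function $\rho$ is bounded. Let $D\zeta$ be the Euclidean gradient of $\zeta$ on $\Sigma$. By Proposition~\ref{prop:pos} and Young's inequality, \eqref{eq:cacc} implies
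\[
\int\zeta^2\rho^{-j}M\mathscr Q\dd\sigma\le K_\Sigma\int\Big(|D\zeta|+\frac{|D\zeta|^2}{|N_H|}\Big)\dd A .
\]
If $H$ is constant, the last term is not needed. In that case $\xi=0$, and $\eta$ is bounded because $\theta$ is a Lipschitz function of $(N_H,N_T)$.

Cover $\Sigma_0$ by small balls and use the standard cutoff functions. If $\mathscr H^{2n-3}(\Sigma_0)=0$, then \eqref{eq:sub} shows that the right side tends to zero as $\zeta\to1$. If $H$ is constant, the same follows from $\mathscr H^{2n-1}(\Sigma_0)=0$, which always holds. We conclude that
\[
E=0,\qquad\eta=0,\qquad\xi=0\qquad\text{on }\Sigma^* .
\]

We finish with the centre map of \cite{CKL1}. Let $\Sigma'$ be a component of $\Sigma$. The set $\Sigma'\setminus\Sigma_0$ is connected, because $\mathscr H^{2n-1}(\Sigma_0)=0$. By \eqref{eq:A5}, $\nt f=0$ implies $S(f)=0$, so such a function $f$ is constant on $\Sigma'\setminus\Sigma_0$. In particular $\rho$ is constant, and we dilate so that $\rho=1$.

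By \eqref{eq:A1}, we have $D_X\nu=X+aJX$ for horizontal $X\perp\nu,Z$, and $D_Z\nu=2Z$. Also $\nt\theta=Z$. It follows that $\nt\big(z-c^2(\nu-aZ)\big)=0$. After a left translation we thus have $z=c^2(\nu-aZ)$, so that $|z|=c$ and
\[
\nt t=PJz=c^2Z=\nt\big(\tfrac12(\theta+sc)\big).
\]
After a vertical translation, $\Sigma'$ is contained in the unit Pansu sphere. Being a closed hypersurface, it coincides with it. Since $H>0$, the set $\Omega$ lies on the inner side of every component of $\Sigma$. Hence the components are not nested, and $\Omega$ is the union of the balls that they bound.\qed

\appendix
\section{Formulas for level sets}\label{app}

We use the notation of Section~\ref{ss:level}. By \eqref{eq:comm}, $X_iX_kU-X_kX_iU=2\la Je_i,e_k\ra Tu$. Hence, for $X\perp\nu$,
\begin{equation}\label{eq:A1}
\begin{aligned}
D_X\nu&=AX+\alpha PJX,&D_\nu\nu&=\nt\log W+2\alpha Z,\\
T\nu&=\nt\alpha+\alpha\nt\log W,&\nu(\alpha)&=S(\log W).
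\end{aligned}
\end{equation}

We have $\dv(J\nabla U)=-\ell\,Tu$. For $i>\ell$ the field $X_i$ commutes with all the others, so $\Div(Pe_i)=-\nu_iH$. Since $Y=\sum_{i>\ell}\nu_iPe_i$,
\begin{equation}\label{eq:A2}
\Div Z=-\ell\alpha,\qquad\Div S=-\alpha H,\qquad\Div Y=\tr_VA-\varsigma^2H .
\end{equation}

Commuting derivatives, and using $|PJP|^2=\ell-2|Z|^2$, we find
\[
\dv(D_\nu\nu)=|A|^2-(\ell-2|Z|^2)\alpha^2+\nu(H)-2\la Z,T\nu\ra .
\]
Also $\dv(\alpha Z)=Z(\alpha)-\ell\alpha^2-\alpha Z(\log W)$. With \eqref{eq:A1}, these give $\dv(\nt\log W)=q+\nu(H)$. Therefore
\begin{equation}\label{eq:A3}
\dv\big(W^{-1}P\nabla(fW)\big)=Lf+f\,\nu(H).
\end{equation}
The left side is the linearization of $H$ at $U$ in the direction $fW$. It equals $T(H)$ for $f=\alpha$ and vanishes for $f=1/W$. So
\begin{equation}\label{eq:A4}
L\alpha=S(H),\qquad L(1/W)=-\nu(H)/W .
\end{equation}

Finally, $PJ\nt f=J\nabla f-\nu(f)Z+Z(f)\nu$, whence
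\[
\Div(PJ\nt f)=\la\nt\log W,J\nabla f\ra-\ell S(f)+[\nu,Z]f+HZ(f).
\]
By \eqref{eq:comm} and \eqref{eq:A1},
\[
[\nu,Z]=JD_\nu\nu-D_Z\nu+2|Z|^2T=J\nt\log W-AZ+\alpha Y+2|Z|^2S .
\]
We obtain
\begin{equation}\label{eq:A5}
\Div(PJ\nt f)=-(m+2\varsigma^2)S(f)+\la HZ-AZ+\alpha Y,\nt f\ra .
\end{equation}
This formula expresses the non-horizontal derivative $S(f)$ through horizontal ones. It can be used for that purpose precisely because $m=2n-2>0$.

\end{document}
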